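\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{example}[theo]{Example}
\newtheorem{algo}[theo]{Algorithm}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Adaptive Change Point Localization in Banach Spaces\\ at the Cameron--Martin Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We seek confidence intervals that isolate all changes in the mean of a time series with values in a separable Banach space. Kutta, Dette and Wang obtain such intervals from a H\"olderian invariance principle. Their signal condition deteriorates polynomially in the sample size when the noise has few moments. We show that this loss can be avoided. For weakly dependent, possibly non-stationary noise, the central limit theorem suffices to reach the Gaussian boundary with its exact constant. The boundary is measured in the Cameron--Martin norm of the limit law. The procedure needs no knowledge of the number of changes. For independent and linear errors, its intervals also remain valid when arbitrarily many changes lie below the boundary.
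\end{abstract}

\section{Introduction}

Let $(\B,\|\cdot\|)$ be a real, separable Banach space, and suppose that we observe
\[
X_i=\mu_i+\varepsilon_i,\qquad i=1,\dots,N .
\]
The deterministic means $\mu_i\in\B$ change at the times $c_1<\dots<c_K$, and we put $c_0=0$ and $c_{K+1}=N$. The jump, size and separation of the $k$th change are
\[
v_k=\mu_{c_k+1}-\mu_{c_k}\ne0,\qquad \Delta_k=\|v_k\|,\qquad \delta_k=\min(c_k-c_{k-1},c_{k+1}-c_k).
\]
Everything may depend on $N$, including the law of the errors. An interval $(s,t]$ with integer endpoints \emph{covers} $c$ if $s<c<t$. Following Kutta, Dette and Wang \cite{KDW}, we consider two aims for a procedure that returns a list of intervals. Each is required to hold with probability tending to one.
\begin{itemize}
\item[1)] \emph{Weak localization:} every returned interval covers a change.
\item[2)] \emph{Strong localization:} exactly $K$ intervals are returned, and the $k$th covers $c_k$ and no other change.
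\end{itemize}
The definitions in \cite{KDW} are slightly weaker, as they allow spurious intervals with probability $\alpha$. The main theorem there assumes that the partial sums of the errors converge in the H\"older space with modulus $x^\beta$, $\beta<1/2$, or $x^{1/2}\log^\beta(1/x)$, $\beta>1/2$. For bounded means it gives strong localization if, respectively,
\begin{equation}\label{old}
\min_k\delta_k^{1-\beta}\Delta_k\gg N^{1/2-\beta}\qquad\text{or}\qquad \min_k\delta_k\Delta_k^2\gg\log^{2\beta}N .
\end{equation}
The intervals have lengths of order $(N^{1/2-\beta}/\Delta_k)^{1/(1-\beta)}$ and $\log^{2\beta}(N)/\Delta_k^2$. For i.i.d.\ errors with $p>2$ moments, changes of fixed size must therefore be more than $N^{2/(p+2)}$ apart. The condition $\delta_k\Delta_k^2\gg\log N$ is reached only for Gaussian errors.

\medskip
\noindent\textbf{Key contributions}
\begin{itemize}
\item[(i)] We need only the central limit theorem (CLT) and weak dependence. For i.i.d.\ errors in a Hilbert space, finite variance suffices, and changes of fixed size need only satisfy $\delta_k\gg\log N$.
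\item[(ii)] Strong localization holds down to the boundary
\begin{equation}\label{boundary}
\delta_k\|v_k\|_H^2=\max\Big\{16\log K,\ 2\big(\sqrt{\log(N/\delta_k)}+\sqrt{\log K}\big)^2\Big\},
\end{equation}
in the sense made precise in Theorem \ref{strong}. Here $\|\cdot\|_H$ is the Cameron--Martin norm of the limit law. Sizes, directions and separations may all vary with $k$. Below \eqref{boundary}, strong localization is impossible in the minimax sense, even for Gaussian errors of known law.
\item[(iii)] Reaching \eqref{boundary} requires lower thresholds near the changes, whose number and positions are estimated from the same data. For i.i.d.\ and linear errors we prove that this selection is harmless: weak localization holds for \emph{every} mean sequence.
\end{itemize}
The results have three limitations. First, for general mixing errors we prove weak localization for every mean sequence only under a conservative calibration. Its boundary is $16\log(N/\delta_k)$, which is exact when $K$ is unrestricted. Second, our dependence conditions do not follow from the high-level assumption of \cite{KDW}; Section \ref{verify} explains why some such condition is needed. Third, the sharp procedure is an exhaustive search with very large internal constants. A simple variant runs in linear time and keeps the optimal rate.

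\medskip
\noindent\textbf{Paper structure} Section \ref{main} presents the method and its theory. Section \ref{panel} applies it to distribution functions. Proofs are collected in the Appendix.

\subsection{Related literature}

\textbf{Scalar data} We use the scale-dependent thresholds of \cite{DS}, a confidence set of step functions as in \cite{FMS}, and intervals of significance as in \cite{Fry}. Verzelen et al.\ \cite{VFLR} identify the order $\log(N/\delta_k)$ for independent sub-Gaussian errors. K\"ohne and Mies \cite{KM} reach the critical H\"older modulus for dependent, non-stationary sub-Gaussian errors. The closest result on constants is by Jang and Walther \cite{JW}. For Gaussian errors they find the sharp constant for covering given changes by significant intervals, of which there may be many per change. For equal spacings and unit variance, their sufficient condition is essentially $\delta\Delta^2>4(\sqrt{\log(N/\delta)}+\sqrt{\log K})^2$. It agrees with \eqref{boundary} when $K\asymp N/\delta$.

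\medskip
\noindent\textbf{Functional and high-dimensional data} The approach of \cite{KDW} has been extended to high dimensions \cite{BTDK} and to partially observed functions \cite{BK}. Tests weighted by a regularized covariance operator in Hilbert spaces are studied in \cite{KRW,ZF}. Our norm $\|\cdot\|_\eta$ below is a Banach space analogue of that weighting.

\medskip
\noindent\textbf{Tools} Robust aggregation of block means, one direction at a time, comes from mean estimation \cite{LM,Min}. Related ideas are used for change point testing in \cite{LCWY}. The halving argument in Lemma \ref{ER} follows \cite{BD,MPR}. Inequality \eqref{box} is the repeated Cauchy--Schwarz inequality familiar from Gowers's box norms.

\section{A robust multiscale method for change point localization}\label{main}

\subsection{Notations and mathematical preliminaries}

\textbf{Signals} A \emph{signal} is an element $g\in\B^N$, viewed as a step function on $(0,N]$. We define $K(g)$, $c_k(g)$, $v_k(g)$ and $\delta_k(g)$ as for $\mu$. The points $c_0(g),\dots,c_{K(g)+1}(g)$, which include $0$ and $N$, are the \emph{knots} of $g$. For an interval $B$, let $\bar X_B$ be the mean of the data in $B$ and let $Z(B)=|B|^{-1/2}\sum_{i\in B}\varepsilon_i$. We write $a_N\ll b_N$ if $a_N/b_N\to0$.

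\medskip
\noindent\textbf{Norms} The noise level is a seminorm $\sigma$ on the dual $\B'$, with $\sigma(f)\le\bar\sigma\|f\|$ for some $\bar\sigma<\infty$. For $\eta>0$ put
\[
\|x\|_\eta=\sup\{f(x):\sigma(f)+\eta\|f\|\le1\}\ \ge\ \|x\|/(\bar\sigma+\eta).
\]
As $\eta\downarrow0$, this increases to $\|x\|_H=\sup\{f(x):\sigma(f)\le1\}\in[0,\infty]$. If $\sigma(f)^2=\E f(G)^2$ for a centered Gaussian $G$, then $\|\cdot\|_H$ is the Cameron--Martin norm of $G$ \cite{Bog}.

Dual balls carry the weak$^*$ topology, and $\sigma$ and its estimator are assumed to be Borel. All suprema and existence statements below then range over Polish spaces, so all events are universally measurable.

\subsection{Statistical methodology}

\textbf{Parameters} The user fixes an accuracy $\eta\in(0,1]$, an integer minimal spacing $m_N\le N$, and a sequence $\omega_N\le\log N$ that tends to infinity arbitrarily slowly. We also need a statistic $\hat\sigma\ge0$ with $\hat\sigma(tf)=|t|\hat\sigma(f)$ and
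\begin{equation}\label{cons}
\sup_{\|f\|\le1}|\hat\sigma(f)-\sigma(f)|\to0\quad\text{in probability}.
\end{equation}
The choice $\hat\sigma=\sigma$ corresponds to the known quantile in \cite{KDW}. Proposition \ref{sigma} gives a data-driven choice. Put $R=\lceil100/\eta\rceil$, $\tau=1/R$, $M=R^{3R}$ and, for integers $K\ge0$,
\begin{gather*}
\lambda(h)=\log(N/h)+\omega_N,\qquad \kappa_K(h)=\min\{\log(K\vee1),\lambda(h)\},\\
\Theta_K=\max\big\{16\kappa_K,\,2(\sqrt\lambda+\sqrt{\kappa_K})^2\big\},\qquad q=\sqrt{2\lambda}+\tau\sqrt\lambda,\qquad q_K=\sqrt{2\kappa_K}+\tau\sqrt\lambda .
\end{gather*}
This is the \emph{adaptive} calibration. The \emph{conservative} calibration sets $\kappa_K=\lambda$ instead. In both cases $2\lambda\le\Theta_K\le16\lambda$, and $\Theta_K(h)$ is non-increasing in $h$.

\medskip
\noindent\textbf{Test statistics} A \emph{scale} is a power of two $\ell\in[m_N/M,N]$. Its \emph{cells} are the intervals $((j-1)\ell,j\ell]\subset(0,N]$. Let
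\[
n=\lceil\lambda(\ell)\rceil,\qquad p=\lfloor\ell/n\rfloor,\qquad b=p-\lceil\sqrt p\rceil .
\]
The cell $J=(s,s+\ell]$ contains the $n$ \emph{blocks} $(s+ip,s+ip+b]$, $0\le i<n$. Let $T_J(f)$ be the average of the numbers $f(\bar X_B)$ over these blocks, after the $\lfloor n/M^2\rfloor$ largest and the $\lfloor n/M^2\rfloor$ smallest have been removed. Define
\[
U=\{f:\hat\sigma(f)+\tfrac\eta2\|f\|\le1\},\qquad |x|=\sup_{f\in U}|f(x)|,\qquad d_J(x)=\sup_{f\in U}|T_J(f)-f(x)| .
\]
Then
\begin{equation}\label{tri}
|x-y|\le d_J(x)+d_J(y),\qquad x,y\in\B .
\end{equation}
A \emph{pair} $(c,\ell)$ consists of a point $c\in\{0,\dots,N\}$ and a scale. Let $\cR(c,\ell)$ be the set of the at most $2M$ cells of length $\ell$ in $[c-M\ell,c+M\ell]$. For a signal $g$, an element $x\in\B$ and an interval $I$, put
\[
D_g(c,\ell)^2=\ell\sum_{\substack{J\in\cR(c,\ell)\\ g\text{ constant on }J}}d_J(g_J)^2,\qquad
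D_x^I(c,\ell)^2=\ell\sum_{\substack{J\in\cR(c,\ell)\\ J\subset I}}d_J(x)^2,
\]
where $g_J$ is the value of $g$ on $J$.

\medskip
\noindent\textbf{A detection algorithm} An integer $h$ is a \emph{width} for the $k$th change of $g$ if
\begin{equation}\label{width}
m_N\le h\le\delta_k(g)\qquad\text{and}\qquad h|v_k(g)|^2>(1+\eta)\Theta_{K(g)}(h).
\end{equation}
If a width exists, then $\delta_k(g)$ is one. We call $g$ a \emph{candidate} if:
\begin{itemize}
\item[(C1)] Every change of $g$ has a width.
\item[(C2)] $D_g(c,\ell)<q(\ell)$ for all pairs, and $D_g(c,\ell)<q_{K(g)}(\ell)$ whenever $c$ is within $M\ell$ of a knot of $g$.
\item[(C3)] If $g$ is constant on a cell $J$ and $f\in U$, then at most $n/(2M^2)$ blocks of $J$ have $\sqrt b\,|f(\bar X_B-g_J)|>4M$.
\end{itemize}
All candidates have the same number $\hat K$ of changes (Lemma \ref{match}). A pair $(c,\ell)$ is \emph{active} if $c$ is a change of some candidate and has a width at most $M\ell$. Put $\hat q(c,\ell)=q_{\hat K}(\ell)$ for active pairs and $\hat q(c,\ell)=q(\ell)$ otherwise. An interval $I$ is \emph{significant} if for every $x\in\B$ some pair satisfies $D^I_x(c,\ell)\ge\hat q(c,\ell)$. Any interval containing a significant one is significant.

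\begin{algo}\label{alg}
If candidates exist, form the intervals
\[
I_k=\big(\max_g c_{k-1}(g),\ \min_g c_{k+1}(g)\big],\qquad k=1,\dots,\hat K,
\]
where $g$ ranges over all candidates. Return a shortest significant subinterval $\hat I_k$ of each $I_k$. If there is no candidate, go through the significant intervals from shortest to longest, and return each one that is disjoint from those already returned.
\end{algo}
By Lemma \ref{isolate}, the algorithm is well defined for large $N$, whatever the data.

\subsection{Theoretical analysis}

\textbf{Conditions on the errors} Our first condition is a CLT for blocks. For stationary errors whose law does not depend on $N$, it is the ordinary CLT.

\begin{assumption}\label{clt}
For any sample sizes $N_j$ and intervals $B_j\subset(0,N_j]$ with $|B_j|\to\infty$, a subsequence of $Z(B_j)$ converges in law to a centered Gaussian $G$ with $\E f(G)^2\le\sigma(f)^2$ for all $f\in\B'$.
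\end{assumption}

\begin{assumption}\label{dep}
One of the following holds, with constants independent of $N$.
\begin{itemize}
\item[a)] The errors are $r_0$-dependent for some $r_0$, and $m_N\gg\log N$.
\item[b)] There is a sequence $(\xi_j)$ with strong mixing coefficients $\alpha(r)\le Ce^{-r/C}$, and there are functions $\varepsilon_i^{(r)}$ of $\xi_{i-r},\dots,\xi_{i+r}$ with $\E\min(1,\|\varepsilon_i-\varepsilon_i^{(r)}\|)\le Ce^{-r/C}$. Moreover $m_N\gg\log N\log\log N$.
\item[c)] The errors are strongly mixing with $\alpha(r)\le Cr^{-\theta}$ for some $\theta>0$, and $m_N\gg N^{1/(1+\theta)}$.
\end{itemize}
\end{assumption}

\begin{example}\label{linear}
Let $\varepsilon_i=\sum_{j\in\mathbb Z}A_j\xi_{i-j}$, with fixed operators satisfying $\|A_j\|\le Ce^{-|j|/C}$. Let the $\xi_j$ be i.i.d., with a fixed law on $\B$ that satisfies the CLT. We call such errors \emph{linear}. The CLT implies $\E\|\xi_0\|<\infty$ \cite[Chapter 10]{LT}. Hence $\sum_{i\in B}\varepsilon_i-(\sum_jA_j)\sum_{i\in B}\xi_i$ is bounded in $L^1$, uniformly in $B$, and Assumption \ref{clt} follows. The dependence condition in b) holds, and so does that in a) if only finitely many $A_j$ are non-zero.
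\end{example}

\noindent\textbf{Weak localization} The first theorem places no condition on the means.

\begin{theo}\label{weak}
{\it Suppose that Assumptions \ref{clt} and \ref{dep} and condition \eqref{cons} hold. Then Algorithm \ref{alg} achieves weak localization under the conservative calibration. If the errors are linear, it also does so under the adaptive calibration.}
\end{theo}

\noindent\textbf{Strong localization} We now state the main result.

\begin{theo}\label{strong}
{\it Suppose that Assumptions \ref{clt} and \ref{dep} and condition \eqref{cons} hold, and use either calibration. If
\begin{equation}\label{signal}
\delta_k\ge m_N\quad\text{and}\quad\delta_k\|v_k\|_\eta^2>(1+\eta)\Theta_K(\delta_k),\qquad k=1,\dots,K,
\end{equation}
then Algorithm \ref{alg} achieves strong localization. Moreover, with probability tending to one, every $\hat I_k$ has length at most $4h_k$, where $h_k$ is the smallest integer $h\ge m_N$ with $h\|v_k\|_\eta^2>(1+\eta)\Theta_K(h)$.}
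\end{theo}

In terms of the original norm, the second part of \eqref{signal} holds if $\delta_k\Delta_k^2>32(\bar\sigma+1)^2\lambda(\delta_k)$. Also,
\[
h_k\le m_N+1+C(\bar\sigma)\,\frac{\log(e+N\Delta_k^2)+\omega_N}{\Delta_k^2}.
\]
In cases a) and b), either condition in \eqref{old} with bounded means implies \eqref{signal} for suitable $m_N$ and $\omega_N$. The intervals are disjoint if $h_k\le\delta_k/8$ for all $k$.

\medskip
\noindent\textbf{Optimality} The matching lower bound is a one-dimensional Gaussian computation of a standard kind; compare \cite{VFLR,JW}. Let $\delta\ll N$, $\omega_N\ll\log(N/\delta)$, $2\le K_N\le N/\delta$ and $v=v_N\ne0$. Let $\mathcal M_N$ consist of the signals with at most $K_N$ changes, separations at least $\delta$, and jumps of the form $tv$ with $1\le|t|\le3$. Here $\Theta$ refers to the adaptive calibration.

\begin{prop}\label{lower}
{\it Let the errors be i.i.d.\ centered Gaussian with Cameron--Martin norm $\|\cdot\|_H$, and let $\delta\|v\|_H^2\le(1-\eta)\Theta_{K_N}(\delta)$. For every procedure, the infimum over $\mu\in\mathcal M_N$ of the probability of strong localization tends to zero.}
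\end{prop}

Take $v=u\sqrt{\Theta_{K_N}(\delta)/\delta}$ with a fixed $u\in\B$, and let $\delta\gg\log N$. Then strong localization over $\mathcal M_N$ is impossible if $\|u\|_H<1$. If $\|u\|_H>1$, it is achieved by Theorem \ref{strong} with small $\eta$, for all i.i.d.\ errors attracted to the same Gaussian law. In particular, if $u$ is outside the Cameron--Martin space, $\|u\|$ may be arbitrarily small.

The CLT cannot be replaced by a moment condition.

\begin{prop}\label{noclt}
{\it Let $\B=\mathcal C([0,1])$ and let $\Delta_N\in(0,1]$ tend to zero arbitrarily slowly. There is a fixed centered law on the unit ball of $\B$ with the following property. For i.i.d.\ errors with this law, every test of ``no change'' against ``one change of size $\Delta_N$ at $\lfloor N/2\rfloor$'' has worst-case power at most its size plus $o(1)$.}
\end{prop}

\noindent\textbf{A fast variant} Choose $\rho$ with $\PR(\|G\|>\rho-1)\le e^{-9}$ for all limits $G$ in Assumption \ref{clt}. For three consecutive cells, match the $i$th block $B$ of the first with the $i$th block $B'$ of the third. Flag the union of the three cells if $\sqrt b\|\bar X_B-\bar X_{B'}\|>2\rho$ for more than half of the $i$. As in \cite{KDW}, select flagged intervals from shortest to longest, discarding those that meet an earlier selection.

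\begin{prop}\label{fast}
{\it Under Assumptions \ref{clt} and \ref{dep}, this variant uses $O(N)$ operations in $\B$ and achieves weak localization. Suppose there are $h_k\in[m_N,\delta_k]$ with $h_k\Delta_k^2\ge300\rho^2\lambda(h_k)$ for all $k$. Then it achieves strong localization, with disjoint intervals of lengths at most $h_k$.}
\end{prop}

\subsection{Verifying the assumptions}\label{verify}

\textbf{Error models} In spaces of type 2, such as Hilbert spaces, centered i.i.d.\ variables with finite variance satisfy the CLT \cite{LT}. The non-stationary, geometrically mixing errors in $\mathcal C([0,1])$ studied in \cite{KDW} fall under case b). For them, the moment inequality and the CLT for mixing arrays used in \cite{KDW} apply to any block. Together with Kolmogorov's tightness criterion they give Assumption \ref{clt}, with $\sigma$ a multiple of the dual norm.

H\"older convergence alone does not allow a better order than the first condition in \eqref{old}. Indeed, add to the errors a bump of length $\delta$ and height $\Delta$ with a random sign. This preserves H\"older convergence if $\delta^{1-\beta}\Delta\ll N^{1/2-\beta}$, so no weakly localizing procedure can report such a bump.

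\medskip
\noindent\textbf{Estimating the noise level} Cut the sample into consecutive intervals $B_1,B_2,\dots$ of length $b_0=\lceil\sqrt{\log N}\rceil$. With $\Phi$ the standard normal distribution function, put
\[
V_j=\sqrt{b_0/2}\,(\bar X_{B_{4j}}-\bar X_{B_{4j-2}}),\qquad \hat\sigma(f)=\frac{\operatorname{median}_{j\le N/(4b_0)}|f(V_j)|}{\Phi^{-1}(3/4)} .
\]

\begin{prop}\label{sigma}
{\it Suppose that Assumptions \ref{clt} and \ref{dep} hold, that all limits $G$ have the same law, and that $\sigma(f)^2=\E f(G)^2$. If $K=O(N/\log N)$, then this $\hat\sigma$ satisfies \eqref{cons}.}
\end{prop}
The bound on $K$ follows from \eqref{signal}. For stationary errors with a fixed law, Theorem \ref{strong} therefore needs no knowledge of the covariance.

\section{An application to changes in distribution}\label{panel}

At time $i$, let $\hat F_i$ be the empirical distribution function of $P$ observations from $F_i$, all observations being independent. Regard $X_i=\sqrt P\hat F_i$ as an element of $L^2(w)$, for a positive probability density $w$. This model is treated in \cite{KDW} for fixed $K$ and separations of order $N$.

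Here $Z(B)$ is a normalized sum of $P|B|$ independent, centered indicator functions. The indicators $1_{[y,\infty)}$ form a relatively compact set. So the second moment of $Z(B)$ outside a large finite-dimensional subspace is uniformly small, which gives tightness. Lindeberg's theorem now gives Assumption \ref{clt} with $\sigma(f)=\|f\|/2$. Theorem \ref{strong} thus applies for arbitrary $P$ and $K$ and any $m_N\gg\log N$.

If in addition $\max_i\|F_i-F\|_\infty\to0$, the only limit is the $F$-Brownian bridge. Its Cameron--Martin norm is $\|u\|_H^2=\int(du/dF)^2dF$. Changes are then measured in \eqref{boundary} by a $\chi^2$-distance.

\appendix
\section{Proofs and technical details}

Throughout, $N$ is large. Uniformly over the scales we have $n\le3\log N$, $n\to\infty$, $b\to\infty$ and $nb/\ell\to1$. The arguments apply to both calibrations.

\subsection{Bounds for the noise}

Let $\Gamma$ be the set of limit laws in Assumption \ref{clt}. Any sequence in $\Gamma$ is approximated by laws of sums $Z(B_j)$ with $|B_j|\to\infty$, so it has a convergent subsequence. By Prokhorov's theorem, $\Gamma$ is uniformly tight.

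Let $\mathcal F_L$ be the set of $L$-Lipschitz functions $\phi:\B\to[-L,L]$ with $\int e^\phi d\gamma\le1$ for all $\gamma\in\Gamma$. For a cell $J$ put
\[
E_J=\sup_{\phi\in\mathcal F_L}\ \sum_{B\text{ block of }J}\phi(Z(B))\ \ge0 .
\]

\begin{lem}\label{ER}
Fix $L,\zeta,C_0>0$. Let $K=K_N\ge0$ be any integers, and let $\mathcal C_N\subset\{0,\dots,N\}$ be deterministic sets of at most $K+2$ points. With probability tending to one,
\[
\sum_{J\in\cR(c,\ell)}E_J\le
\begin{cases}\lambda(\ell)+\zeta n&\text{for all pairs},\\ \kappa_K(\ell)+\zeta n&\text{for all pairs with }\dist(c,\mathcal C_N)\le C_0\ell.\end{cases}
\]
\end{lem}

\begin{proof}
We show that, uniformly over pairs and $x\ge0$,
\begin{equation}\label{tail}
\PR\Big(\sum_{J\in\cR(c,\ell)}E_J>x+\zeta n\Big)\le Ce^{-x-\zeta n/2}+C\ell^{-\theta},
\end{equation}
where the last term is present only in case c). At scale $\ell$ there are $O(N/\ell)$ distinct sets $\cR(c,\ell)$, and $O(e^{\kappa_K(\ell)})$ of them arise from pairs near $\mathcal C_N$. The lemma then follows from a union bound, because
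\[
\sum_\ell e^{-\zeta\lambda(\ell)/2}=O(e^{-\zeta\omega_N/2}),\qquad \sum_\ell N\ell^{-1-\theta}=O(Nm_N^{-1-\theta}).
\]

\emph{Reduction to finitely many functions.} Given $t>0$, take a compact set $A$ with $\gamma(A)\ge1-t$ for all $\gamma\in\Gamma$. By the Arzel\`a--Ascoli theorem, $\mathcal F_L$ has a finite $t$-net $\{\phi_j\}\subset\mathcal F_L$ for the uniform distance on $A$. Put
\[
\tilde\phi_j=\phi_j+2L\min(1,\dist(\cdot,A))-te^{3L}.
\]
Then $\int e^{\tilde\phi_j}d\gamma\le1$, and every $\phi\in\mathcal F_L$ satisfies $\phi\le\tilde\phi_j+t(1+e^{3L})$ on $\B$ for some $j$. Choose $t$ with $2Mt(1+e^{3L})\le\zeta/4$.

There are boundedly many ways to assign some $\tilde\phi_j$ to each cell of $\cR(c,\ell)$. Fix one, and let $S=\sum_iY_i$ be the resulting sum over at most $2Mn$ blocks, in time order. After enlarging $L$, the $\tilde\phi_j$ lie in $\mathcal F_L$. Assumption \ref{clt} gives $\E e^{Y_i}\le1+o(1)$ uniformly. It remains to bound $\PR(S>x+3\zeta n/4)$ by the right side of \eqref{tail}.

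\emph{Case a).} The $Y_i$ are independent. Hence $\log\E e^S\le o(n)$, and Markov's inequality applies.

\emph{Case b).} Let $S_1,S_2$ be sums with at most $j$ terms in total, and let the blocks of $S_2$ begin at least $r$ time units after those of $S_1$ end. Replace each $\varepsilon_i$ by $\varepsilon_i^{(\lfloor r/3\rfloor)}$ and use Ibragimov's inequality $|\operatorname{Cov}(Y,Y')|\le4\alpha\|Y\|_\infty\|Y'\|_\infty$. Since $\E e^{S_1}\E e^{S_2}\ge e^{-Lj}$, we obtain, with a new constant $C$,
\begin{equation}\label{cov}
\log\E e^{S_1+S_2}\le\log\E e^{S_1}+\log\E e^{S_2}+Cjp\,e^{2Lj-r/C}.
\end{equation}
Let $\Lambda(j)\ge0$ be the maximum of $\log\E e^{S'}$ over sums $S'$ of at most $j$ consecutive terms. Taking $r=\sqrt p$ shows that $\Lambda(j_0)\to0$ for fixed $j_0$.

For even $j$, split such a sum after $j/2$ terms and delete the next $\lceil3CLj/p\rceil+1$ terms, or all that remain. Then $r\ge3CLj+p$, so the last term in \eqref{cov} is at most $1$. Consequently
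\[
\frac{\Lambda(j)}j\le\frac{\Lambda(j/2)}{j/2}+\frac{C'}p+\frac{C'}j .
\]
Iterate from a fixed power of two $j_0$ to the first power of two $j\ge2Mn$. This takes $O(\log\log N)=o(p)$ steps, so $\Lambda(j)/j\le C'/j_0+o(1)$. As $j_0$ is arbitrary, again $\log\E e^S\le o(n)$.

\emph{Case c).} Fix a large integer $Q$. Cut the terms into at most $2MQ$ consecutive groups of size $\lceil n/Q\rceil$, the last possibly smaller. Delete the final $\lceil n/Q^2\rceil$ terms of each group, or all of them if there are fewer. The remaining sums $S_j$ are at least $\ell/(2Q^2)$ time units apart. Iterating Ibragimov's inequality gives
\[
\E e^{S_j}\le e^{o(n)}+Cnp^{-\theta/2}e^{Ln/Q}\le e^{o(n)}
\]
for large $Q$, because $p\ge N^{1/(2+2\theta)}$ and $n\le3\log N$.

Round each $S_j$ down to a multiple $u_j$ of $n/Q^2$. For large $Q$, deletion and rounding change $S$ by at most $\zeta n/8$. There are boundedly many possible vectors $(u_j)$, and for each of them
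\[
\PR(S_j\ge u_j\ \forall j)\le\prod_j\PR(S_j\ge u_j)+C\ell^{-\theta}\le e^{-\sum_ju_j+o(n)}+C\ell^{-\theta}.
\]
Summing over those with $\sum_ju_j>x+5\zeta n/8$ proves \eqref{tail}.
\end{proof}

Let $U_0=\{f:\sigma(f)\le1,\ \|f\|\le2/\eta\}$. Let $T_J^\varepsilon$ be $T_J$ computed from the errors, and put
\[
D^\varepsilon(c,\ell)^2=\ell\sum_{J\in\cR(c,\ell)}\sup_{f\in U_0}T_J^\varepsilon(f)^2 .
\]
When the supremum in \eqref{cons} is at most $\eta/2$, we have
\begin{equation}\label{norms}
U\subset U_0,\qquad |x|\ge\|x\|_\eta,\qquad D_\mu\le D^\varepsilon .
\end{equation}

\begin{lem}\label{noise}
Let $K$, $\mathcal C_N$ and $C_0$ be as in Lemma \ref{ER}. With probability tending to one:
\begin{itemize}
\item[(i)] For every cell and every $f\in U_0$, at most $n/(2M^2)$ blocks have $|f(Z(B))|>4M$.
\item[(ii)] $D^\varepsilon(c,\ell)<q(\ell)$ for all pairs, and $D^\varepsilon(c,\ell)<q_K(\ell)$ if $\dist(c,\mathcal C_N)\le C_0\ell$.
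\end{itemize}
\end{lem}

\begin{proof}
Use Lemma \ref{ER} with $\zeta=\tau^2/8$ and $L$ large in terms of $\eta$. For $f\in U_0$ and a limit $G$, the variable $f(G)$ is centered normal with variance at most $1$. Since $(4M-1)^2/2\ge5M^2$, the function
\[
\phi(z)=5M^2\min\{1,(|f(z)|-4M+1)_+\}-1
\]
lies in $\mathcal F_L$. As $E_J\le(1+\zeta)n$, this gives (i).

Let $\psi$ denote clipping to $[-4M,4M]$, and let $t$ be the average of $\psi(f(Z(B)))$ over the blocks of $J$. By (i), clipping does not affect the trimmed mean. Hence $|\sqrt b\,T_J^\varepsilon(f)-t|\le16/M$. For every fixed $|s|\le4M$, symmetry gives
\[
\E e^{s\psi(f(G))}=\E\cosh(s\psi(f(G)))\le\E\cosh(sf(G))\le e^{s^2/2}.
\]
So $s\,\psi\circ f-s^2/2\in\mathcal F_L$, and the choice $s=t$ yields $nt^2\le2E_J$. By Minkowski's inequality,
\[
D^\varepsilon(c,\ell)\le\sqrt{\frac\ell{nb}}\bigg\{\Big(2\sum_{J\in\cR(c,\ell)}E_J\Big)^{1/2}+16\sqrt{\frac{2n}M}\bigg\}.
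\]
Since $\sqrt{2\zeta}=\tau/2$ and $16\sqrt{2/M}\le\tau/4$, part (ii) follows.
\end{proof}

\subsection{Comparison of candidates}

This subsection is deterministic. It uses only \eqref{tri} and $\omega_N\ge R\log M$. To leave room for perturbations, we call $g$ a \emph{loose candidate} if it satisfies (C1) with $1+\eta/2$ in place of $1+\eta$ in \eqref{width}, and (C2) with the larger thresholds $q^+=q+\tau\sqrt\lambda$ and $q_K^+=q_K+\tau\sqrt\lambda$. Since $\Theta_K\ge2\lambda$,
\begin{equation}\label{plus}
\max\{(q^++q_K^+)^2,\ 8(q_K^+)^2\}\le\Theta_K^+:=(1+4\tau)^2\Theta_K .
\end{equation}

In this subsection $K,c_k,v_k,\delta_k$ refer to a loose candidate $g$, and $h_k$ are any widths for it in the loose sense. Primed symbols refer to a second signal $g'$. A \emph{window} at $c_k$ is an interval
\[
(c_k-a_k^-h_k,\ c_k+a_k^+h_k]\subset(c_{k-1},c_{k+1}]\qquad\text{with }a_k^\pm\ge\tau .
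\]
Its \emph{weight} is $w_k=a_k^-a_k^+/(a_k^-+a_k^+)$. For $h\in[m_N,N]$, a family of disjoint windows has \emph{size $h$ around $c$} if its widths lie in $[R^{-R}h,R^Rh]$ and it lies within distance $R^{R+2}h$ of $c$. Let $\ell(h)$ be the power of two in $(R^{-R-2}h/6,\,R^{-R-2}h/3]$. This is a scale, and $M\ell(h)\ge R^{R+2}h$.

\begin{lem}\label{cost}
Consider a family of size $h$ around $c$ with total weight $w$, and put $\ell=\ell(h)$. Suppose that, on the window at each $c_k$, the signal $g^\circ$ is constant or has a single jump $v$ with $|v|\le\tau|v_k|$. Let $\mathcal J\subset\cR(c,\ell)$ consist of the cells inside the windows on which both $g$ and $g^\circ$ are constant. Then
\[
\ell\sum_{J\in\mathcal J}|g_J-g_J^\circ|^2\ge\frac w{1-2\tau}\,\Theta_K^+(\ell).
\]
\end{lem}

\begin{proof}
Consider the window at $c_k$. Its cells in $\mathcal J$ on the two sides of $c_k$ have total lengths at least $a_k^\pm h_k-3\ell\ge(1-\tau)a_k^\pm h_k$. Let $u_\pm$ be the smallest values of $|g_J-g_J^\circ|$ on the two sides. Then $u_-+u_+\ge(1-\tau)|v_k|$. By the Cauchy--Schwarz inequality the window contributes at least
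\[
(1-\tau)h_k(a_k^-u_-^2+a_k^+u_+^2)\ge(1-\tau)^3w_kh_k|v_k|^2\ge(1-\tau)^3(1+50\tau)w_k\Theta_K(h_k).
\]
Since $h_k\le M\ell$, we have $\lambda(h_k)\ge(1-\tau)\lambda(\ell)$, and hence $\Theta_K(h_k)\ge(1-\tau)\Theta_K(\ell)$. Finally, $(1-\tau)^4(1+50\tau)(1-2\tau)\ge(1+4\tau)^2$ for $\tau\le1/100$.
\end{proof}

A \emph{chain} is a family of at most $R$ adjoining windows at consecutive changes, with total weight at least $1/2-\tau$, in which neighboring widths differ by a factor of at most $R$. If a chain contains the window at $c_k$, its widths lie in $[R^{1-R}h_k,R^{R-1}h_k]$ and its total length is at most $2R^Rh_k$, provided all $a_j^\pm\le1$. We include this last condition in the definition. A chain thus has size $h_k$ around $c_k$. The single window $(c_k-h_k,c_k+h_k]$ is a chain.

The next lemma produces a chain whenever a partition has one breakpoint too few.

\begin{lem}\label{chain}
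Let $1\le i\le j\le K$ and $t_{i-1}\le\dots\le t_j$, with $t_{i-1}\le c_i-h_i$ and $t_j\ge c_j+h_j$. Then there is a chain with indices in $[i,j]$ whose window at each $c_k$ lies in $(t_{k-1},t_k]$.
\end{lem}

\begin{proof}
Put $a_k^-=\min\{1,(c_k-t_{k-1})/h_k\}$ and $a_k^+=\min\{1,(t_k-c_k)/h_k\}$. Let $j_0\ge i$ be the first index with $a_{j_0}^+\ge1-\tau$. Let $i_0\le j_0$ be the last index with $a_{i_0}^-\ge1-\tau$. For $i_0\le k<j_0$, both $a_k^+$ and $a_{k+1}^-$ are below $1-\tau$, and
\[
a_k^+h_k+a_{k+1}^-h_{k+1}=c_{k+1}-c_k\ge\max(h_k,h_{k+1}).
\]
Each summand on the left is therefore at least $\tau(c_{k+1}-c_k)$. It follows that $a_k^+,a_{k+1}^-\ge\tau$, that $h_k/h_{k+1}\in[\tau,R]$, and that $a_k^++a_{k+1}^-\ge1$. So the windows with indices $i_0,\dots,j_0$ are well defined and adjoin.

Since $w_k\ge a_k^-a_k^+/2\ge(a_k^-+a_k^+-1)/2$, their total weight is at least
\[
(a_{i_0}^-+a_{j_0}^+-1)/2\ge1/2-\tau .
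\]
If there are more than $R$ windows, keep the first $R$. Each has weight at least $\tau/2$, so their total is at least $1/2$.
\end{proof}

\begin{lem}\label{match}
Let $g,g'$ be loose candidates. Then $K'=K$, and $g'$ cannot be constant on every window of a chain of $g$. Moreover $|c_k-c_k'|<h_k$ for all $k$, and $|v_k'|>\tau|v_k|$ whenever $\delta_k'\ge2h_k$.
\end{lem}

\begin{proof}
Assume first that $K'\le K$. Once $K'=K$ is proved, the roles of $g$ and $g'$ can be exchanged.

\emph{Step I: every $c_k$ is within $R^5h_k$ of a knot of $g'$.} Otherwise choose a violating $k$ for which $h=h_k$ is smallest. Then $[c_k-R^5h,c_k+R^5h]$ lies in $(0,N)$, and $g'$ is constant on it. By minimality, every change of $g$ within $R^5h/2$ of $c_k$ has width at least $h/2$.

Inspect $j=k,\dots,k+3$ in turn, and stop as soon as $c_{j+1}-c_j\ge Rh_j$. By induction, every inspected $c_j$ is a change of $g$, with $c_j-c_k\le2R^3h$ and $h_j\le R^{j-k}h$. If we stop at $j$, take the window at $c_j$ with $a_j^-=1$ and $a_j^+=R$. Otherwise take the four windows with $a_j^\pm=1/2$. Either family has size $h$ around $c_k$ and weight at least $1-\tau$, and $g'$ is constant on it. At the pair $(c_k,\ell(h))$, Lemma \ref{cost} and \eqref{tri} give
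\[
\Theta_K^+\le(D_g+D_{g'})^2<(q_K^++q^+)^2,
\]
which contradicts \eqref{plus}.

\emph{Step II: chains.} Suppose that $g^\circ=g'$ satisfies the hypothesis of Lemma \ref{cost} on a chain containing a window at $c_k$. By Step I, the point $c_k$ is within $M\ell(h_k)$ of a knot of $g'$. Since $q_{K'}^+\le q_K^+$, we obtain at $(c_k,\ell(h_k))$
\begin{equation}\label{half}
\Theta_K^+/2\le(D_g+D_{g'})^2<4(q_K^+)^2 .
\end{equation}
This again contradicts \eqref{plus}.

\emph{Step III: matching.} Put $t_j=c_j'$ for $j\le K'$ and $t_j=N$ for $j>K'$. If $t_k\ge c_k+h_k$ for some $k\le K$, Lemma \ref{chain} on $[1,k]$ gives a chain that contradicts Step II. Hence $t_k<c_k+h_k\le N$ for all $k\le K$. This proves $K'=K$ and $c_k'<c_k+h_k$.

If $c_k'\le c_k-h_k$, Lemma \ref{chain} on $[k,K]$ with $t_j=c_{j+1}'$ gives the same contradiction. Finally, if $\delta_k'\ge2h_k$, then $v_k'$ is the only jump of $g'$ in $(c_k-h_k,c_k+h_k]$. Step II then forces $|v_k'|>\tau|v_k|$.
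\end{proof}

\begin{lem}\label{isolate}
If $g$ is a candidate and $h$ is a width for its $k$th change, then $(c_k-h,c_k+h]$ is significant. The interval $I_k$ of Algorithm \ref{alg} is significant, and it covers the $k$th change, and no other, of every candidate.
\end{lem}

\begin{proof}
The pair $(c_k,\ell(h))$ is active. If $I=(c_k-h,c_k+h]$ were not significant, \eqref{half} would hold with some $D_x^I$ in place of $D_{g'}$, which is impossible.

By Lemma \ref{match}, $c_{k-1}(g)<c_k(g')<c_{k+1}(g)$ for any two candidates. This gives the covering statement.

Write $I=I_k=(s,t]$, and choose candidates $g,g'$ with $s=c_{k-1}$ and $t=c_{k+1}'$. Use the widths $\delta_j$ and $\delta_j'$. Suppose that $I$ is not significant, so that some $x$ satisfies $D_x^I<\hat q$ at all pairs. By the first part, $t<c_k+\delta_k$ and $s>c_k'-\delta_k'$. Since $|c_k-c_k'|<\min(\delta_k,\delta_k')$, we get
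\begin{equation}\label{comparable}
\delta_k'\le t-c_k'<2\delta_k,\qquad \delta_k\le c_k-s<2\delta_k' .
\end{equation}

We now apply Lemma \ref{chain} twice.
\begin{itemize}
\item Apply it to $g$ on $[k,K]$ with the points $s,c_{k+1}',\dots,c_{K+1}'$. The signal equal to $x$ on $I$ and to $g'$ on $(t,N]$ is constant on each window of this chain.
\item Apply it to $g'$ on $[1,k]$ with the points $c_0,\dots,c_{k-1},t$. The signal equal to $g$ on $(0,s]$ and to $x$ on $I$ is constant on each window of this chain.
\end{itemize}
Both chains contain the index $k$, since otherwise they would contradict Lemma \ref{match}. By \eqref{comparable}, both have size $\delta_k$ around $c_k$. With $\ell=\ell(\delta_k)$, Lemma \ref{cost} shows that each of the two corresponding sums is at least $\Theta_K^+(\ell)/2$.

Bound every summand by $|y-z|^2\le2d_J(y)^2+2d_J(z)^2$. The term $d_J(g_J)^2$ arises from the first chain only for $J\subset(s,N]$, and from the second only for $J\subset(0,s]$. So it occurs at most once. The same holds for $d_J(g_J')^2$, with the split at $t$. The term $d_J(x)^2$ occurs at most twice, and only for $J\subset I$. At the active pair $(c_k,\ell)$, where $|c_k-c_k'|\le M\ell$, we conclude that
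\[
\Theta_K^+\le2\{D_g^2+D_{g'}^2+2(D_x^I)^2\}<8q_K^2 .
\]
This contradicts \eqref{plus}.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}

All returned intervals are significant. On the event
\[
\mathcal V=\{D_\mu(c,\ell)<\hat q(c,\ell)\text{ for all pairs}\},
\]
no interval on which $\mu$ is constant is significant. Under the conservative calibration $\hat q=q$, so $\PR(\mathcal V)\to1$ by \eqref{norms} and Lemma \ref{noise}.

For the adaptive calibration and linear errors, it remains to show that $\PR(X\in\mathcal B)\to0$. Here $\mathcal B$ is the set of samples with an active pair at which $D^\varepsilon\ge q_{\hat K}$.

\medskip
\noindent\textbf{Outline} The active pairs depend on the noise, so Lemma \ref{noise} does not apply to them directly. We join the sample to an independent copy by boundedly many small perturbations. By Lemma \ref{match}, the changes of the candidates move little at each step. The active pairs are thus close to points that are independent of the noise.

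\medskip
\noindent\textbf{Step I} Fix a small $\zeta>0$, depending only on $\eta$, and then a large integer $Q$. Let $(\xi_j')$ be an independent copy of the innovations. For $0\le s\le Q$, let $X^s$ be the sample obtained by replacing $\xi_j$ with $\xi_j'$ whenever $(j\bmod Q)<s$. Each $X^s$ has the law of $X=X^0$, and $X^Q$ is independent of $X^0$. We have
\begin{equation}\label{box}
\PR(X^0,\dots,X^Q\in\mathcal B)\ge\PR(X\in\mathcal B)^{2^Q}.
\end{equation}
Indeed, if $Y,Y'$ are i.i.d.\ and independent of $W$, then $\E[\chi(Y,W)\chi(Y',W)]\ge(\E\chi(Y,W))^2$ for bounded $\chi$. Apply this to the $Q$ residue classes in turn. It bounds from below the probability that all $2^Q$ samples obtained by replacing some of the classes lie in $\mathcal B$.

\medskip
\noindent\textbf{Step II} The difference $X^s-X^{s+1}$ is a linear process with innovations $\xi_j-\xi_j'$ on one residue class and zero elsewhere. As in Example \ref{linear}, it satisfies Assumptions \ref{clt} and \ref{dep}. Its only limit is $\sqrt{2/Q}\,G$, where $G$ is the limit for the errors. Choose $Q$ with $\PR(\sqrt{2/Q}\|G\|>\zeta/2)\le e^{-3/\zeta}$. Apply Lemma \ref{ER} to the difference, with
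\[
\phi(z)=(3/\zeta)\min\{1,(2\|z\|/\zeta-1)_+\}-1 .
\]
With probability tending to one, for every $s$ and every cell, all but $\zeta n$ blocks satisfy $\sqrt b\|\bar X_B^s-\bar X_B^{s+1}\|\le\zeta$. By \eqref{cons} we may also assume that $U^s\subset(1+\zeta)U^{s'}$ for all $s,s'$, where superscripts indicate the sample.

On this event, every candidate $g$ for $X^{s+1}$ is a loose candidate for $X^s$. To see this, let $g$ be constant on $J$ and let $f\in U^{s+1}$. By (C3), in either sample at most $n/M^2$ of the numbers $\sqrt bf(\bar X_B-g_J)$ lie outside $[-5M,5M]$. Clipping at $\pm5M$ therefore changes neither trimmed mean. The trimmed mean is $(2/n)$-Lipschitz in each argument, so
\[
\sqrt b\,|T_J^s(f)-T_J^{s+1}(f)|\le(20M+4/\eta)\zeta .
\]
Hence $D_g^s\le(1+\zeta)D_g^{s+1}+C(\eta)\zeta\sqrt\lambda$. Moreover, the two norms $|\cdot|$ agree up to the factor $1+\zeta$. For small $\zeta$ the claim follows.

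\medskip
\noindent\textbf{Step III} Suppose that the event of Step II occurs and that all $X^s$ lie in $\mathcal B$. Then each $X^s$ has a candidate $g^s$. Choose $g^0$ to witness $X^0\in\mathcal B$, so that $c=c_k(g^0)$ has a width $h^0\le M\ell$ and $D^\varepsilon(c,\ell)\ge q_{K(g^0)}(\ell)$. Choose $g^Q$ so that its set of knots $\mathcal C$ is the lexicographically first possible. Then $\mathcal C$ depends only on $X^Q$.

By Step II and Lemma \ref{match}, all $g^s$ have the same number of changes. If $h^s$ is a width for the $k$th change of $g^s$, the same lemma gives $|c_k(g^{s+1})-c_k(g^s)|<h^s$. Its last assertion shows that
\[
h^{s+1}=\min\{\delta_k(g^{s+1}),2R^2h^s\}
\]
is a width for $g^{s+1}$ with respect to $X^{s+1}$, as $(1+\zeta)^2\le2$. Therefore $\dist(c,\mathcal C)\le C_0\ell$ with $C_0=(2R^2)^QM$, while $D^\varepsilon(c,\ell)\ge q_{|\mathcal C|-2}(\ell)$.

Lemma \ref{noise} holds for every sequence of sets, and hence uniformly over them. Conditioning on $X^Q$ shows that the event just described has vanishing probability. So the left side of \eqref{box} tends to zero. Since $Q$ is fixed, $\PR(X\in\mathcal B)\to0$. \qed

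\subsection{Proof of Theorem \ref{strong}}

Apply Lemma \ref{noise} to the knots of $\mu$ with $C_0=M$. By \eqref{norms} and \eqref{signal}, with probability tending to one $\mu$ is a candidate with widths $h_k$. We work on this event.

By Lemma \ref{match}, $\hat K=K$, and every active pair $(c,\ell)$ has $c$ within $M\ell$ of a change of $\mu$. So $\mathcal V$ holds by (C2), and every significant interval covers a change of $\mu$. By Lemma \ref{isolate}, $I_k$ is significant and covers only $c_k$. The same is therefore true of $\hat I_k$.

It remains to bound the length. Write $I_k=(s,t]$. If $I_k$ contains the significant interval $(c_k-h_k,c_k+h_k]$, we are done. Otherwise, by symmetry, assume that $s>c_k-h_k$. Let $g$ be a candidate with $c_{k-1}(g)=s$. Since $c_k(g)<c_k+h_k$, we have $\delta_k(g)<2h_k$. The significant interval $(c_k(g)-\delta_k(g),c_k(g)+\delta_k(g)]$ thus lies in $(s,c_k+3h_k]$. Hence $(s,\min(t,c_k+3h_k)]$ is a significant subinterval of $I_k$ of length less than $4h_k$. \qed

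\subsection{Proof of Propositions \ref{lower} and \ref{noclt}}

\begin{proof}[Proof of Proposition \ref{lower}]
Write $\lambda=\lambda(\delta)\sim\log(N/\delta)$ and $\kappa=\log K_N$. By passing to subsequences, we may assume that the same term attains the maximum in $\Theta$ for all $N$.

Suppose first that $\Theta=2(\sqrt\lambda+\sqrt\kappa)^2$. Consider the slots $((2j-1)\delta,2j\delta]$, $1\le j\le\lfloor N/(2\delta)\rfloor-1$. Let $\mu$ equal $v$ on a uniformly chosen set of $\max(1,\lfloor K_N/8\rfloor)$ slots and zero elsewhere. Strong localization identifies this set, since the right endpoints of the odd-numbered intervals lie in the chosen slots.

By the Cameron--Martin formula, the slots yield independent normal sufficient statistics of unit variance. Their mean is $d=\sqrt\delta\|v\|_H$ for chosen slots and zero otherwise. The Bayes rule selects the largest statistics. The maximum over the other slots is $\sqrt{2\lambda}+o_P(\sqrt\lambda)$, and the minimum over the chosen slots is $d-\sqrt{2\kappa}+o_P(\sqrt\lambda)$. Since $d\le\sqrt{1-\eta}\,(\sqrt{2\lambda}+\sqrt{2\kappa})$, the Bayes rule succeeds with vanishing probability.

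Now suppose that $\Theta=16\kappa$, so that $K_N\to\infty$. Take $\lfloor K_N/4\rfloor-1$ periods of four segments of length $\delta$, followed by zeros. In each period, toss a fair coin to choose between the levels $(0,v,2v,3v)$ and $(0,\frac32v,\frac32v,3v)$. The two options differ by one change. Their squared Cameron--Martin distance is $d^2=\delta\|v\|_H^2/2\le8(1-\eta)\kappa$.

Given the data, the coins are independent, with i.i.d.\ posterior probabilities $\pi_j$. These satisfy
\[
2\E\pi_j(1-\pi_j)\ge\E\min(\pi_j,1-\pi_j)=\Phi(-d/2)\ge K_N^{-1+\eta-o(1)}.
\]
Hence $V=\sum_j\pi_j(1-\pi_j)\to\infty$ in probability. The posterior characteristic function of $K$ has modulus at most $e^{-V(1-\cos t)}$. By Fourier inversion, the largest posterior point mass of $K$ tends to zero in probability. So even the number of intervals is correct with vanishing probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noclt}]
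The space of null sequences embeds isometrically in $\mathcal C([0,1])$, so we work there. Divide the coordinates into disjoint sets $A_N$ of size $N^{3N}$, $N\ge2$. Let all coordinates of an error be independent. Those in $A_N$ take the values $\pm\Delta_N$ with probability $N^{-2}$ each and vanish otherwise.

Let the mean jump from $0$ to $\Delta_N$ in a uniformly chosen coordinate of $A_N$. With probability at least $1-2/N$, that coordinate is free of noise and shows an exact step. Without a change, each coordinate of $A_N$ shows this step with probability $\pi\ge N^{-2N}$. Condition the alternative on the noise-free event. Its likelihood ratio is then the number of exact steps in $A_N$, divided by $|A_N|\pi$. Under the null, this ratio has mean one and variance at most $N^{-N}$. The total variation distance between the two laws therefore tends to zero.
\end{proof}

\subsection{Proof of Propositions \ref{fast} and \ref{sigma}}

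\begin{proof}[Proof of Proposition \ref{fast}]
After computing the partial sums, we need $\sum_\ell nN/\ell=o(N)$ block means. Apply Lemma \ref{ER} with $\phi(z)=9\min\{1,(\|z\|-\rho+1)_+\}-1$. With probability tending to one, every cell has fewer than $n/4$ blocks with $\|Z(B)\|>\rho$. Then every flagged interval covers a change.

Given $k$, take the scale $\ell\in(h_k/16,h_k/8]$. For large $N$ we have $\sqrt b\Delta_k>4\rho$, so the triple whose middle cell contains $c_k$ is flagged. This triple is selected, or it meets a selected interval of length at most $3\ell$. In both cases a selected interval of length at most $3\ell$ lies within $5\ell<\delta_k$ of $c_k$. It covers $c_k$ and no other change. The selected intervals are disjoint and each covers a change, so there are exactly $K$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sigma}]
At most $K=o(N/b_0)$ of the $V_j$ are affected by changes, so we may take $\mu=0$. The intervals used are at least $b_0$ apart. By Ibragimov's inequality, combined in case b) with the approximation leading to \eqref{cov}, covariances between bounded Lipschitz functions of different block sums tend to zero uniformly. The same holds for different $V_j$. Together with Assumption \ref{clt}, this shows that the law of $V_j$ tends to that of $G$, uniformly in $j$.

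Apply Chebyshev's inequality to a countable convergence-determining class of bounded Lipschitz functions. It follows that the Prokhorov distance between the empirical law of the $V_j$ and the law of $G$ tends to zero in probability. For $\|f\|\le1$, the map $z\mapsto|f(z)|$ does not increase this distance. As $f(G)$ is normal with standard deviation $\sigma(f)\le\bar\sigma$, the medians converge uniformly in $f$ to $\sigma(f)\Phi^{-1}(3/4)$.
\end{proof}

\end{document}
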